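\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\p{\partial}
\def\SLE{\mathrm{SLE}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the continuity of SLE \\ in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garban, Rohde and Schramm that, for $\kappa<8$,
chordal and radial $\SLE_\kappa$ are continuous at positive times in every simply connected
domain. The proof uses no earlier theorem about SLE, not even the existence of the trace
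in the half plane.
\end{abstract}

\section{Introduction}

The process $\SLE_\kappa$ is obtained by driving Loewner's equation with a Brownian motion of
speed $\kappa$. It is constructed in a standard domain $D$, which is the upper half plane $\H$ in
the chordal case and the unit disk $\D$ in the radial case. Rohde and Schramm~\cite{RS} proved for
$\kappa\neq8$ that the chordal process is traced out by a continuous path. A conformal map
$f:D\to G$ carries SLE to any other domain $G$. But $f$ need not extend continuously to $\p D$,
and the path touches $\p D$ when $\kappa>4$, so it is not clear that the image is again a path.
That it is one for $\kappa<8$ is the main theorem of Garban, Rohde and Schramm.

\begin{thm}[{\cite[Theorem 1.1]{GRS}}]\label{continuity}
Suppose that $0\le\kappa<8$ and that $G\subsetneqq\C$ is a simply connected domain. Then the trace of
chordal $\SLE_\kappa$ between two prime ends of $G$, and the trace of radial $\SLE_\kappa$ from a
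prime end to a point of $G$, are almost surely continuous maps from $(0,\infty)$ to $\C$.
\end{thm}

The proof in~\cite{GRS} begins with the trace in $D$, and takes its continuity, its transience and
its simplicity for $\kappa\le4$ from~\cite{RS}. By removing dyadic squares of small total Hausdorff
content, it produces a set on which $f$ is H\"older continuous. The boundary hitting estimate
of~\cite{AK,SZ} then shows that the trace is likely to avoid those squares. The radial case is
stated there to be similar. Rough domains have also been treated by Karrila~\cite{Ka}, for limits
of random curves that satisfy the crossing estimates of~\cite{KS}.

The purpose of this note is to give a proof that needs none of these ingredients. We construct the
trace directly in $G$, in the chordal and radial cases at once. Let $\varphi_t:\H\to D$ be the inverse
Loewner map, centered so that $0$ corresponds to the tip (formulas are given in
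Section~\ref{s.hit}). The trace in $G$ is
\begin{equation}\label{e.trace}
\gamma_G(t)=\lim_{y\downarrow0}f\bigl(\varphi_t(iy)\bigr).
\end{equation}
We will check that this is the image under $f$ of the trace in $D$, where on $\p D$ the map $f$ is
given by its nontangential limits. Theorem~\ref{continuity} is a quick consequence of the following
statement, in which injectivity plays no role.

\begin{prop}\label{dirichlet}
Let $0<\kappa<8$, and let $h$ be holomorphic in $D$ with $\int_D|h'|^2<\infty$. Then almost surely
$h(\varphi_t(iy))$ converges as $y\downarrow0$, locally uniformly in $t\in(0,\infty)$.
\end{prop}

Here is the idea. By the mean value inequality, $y^2\,|(h\circ\varphi_t)'(iy)|^2$ is at most a constant
times the integral of $|h'|^2$ over the points that the Loewner flow brings near $iy$. One
application of It\^o's formula shows that each point has probability $O(y^q)$ of being brought there,
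for some $q>0$. Fubini's theorem does the rest.

Several of the ideas have earlier sources. The use of the area integral as the only information
about $G$, with a logarithmic weight if $G$ is unbounded, is from~\cite{GRS}. Proving continuity by
bounding the derivative at $iy$, and applying It\^o's formula to products of powers, go back
to~\cite{RS}. Closest to our argument are the proofs of the existence of the trace in $\H$ by
Margarint, Shekhar and Yuan~\cite{MSY} and by Yuan~\cite{Y}; see also~\cite{PS}. They too follow the forward flow
until it enters the disk $B(iy,y/2)$. They start it from a grid of points, and use
Koebe's theorem and (super)martingales containing $|g_t'|$. We replace the grid by an integral against
$|h'|^2$, and no derivative of the flow has to be estimated.

Sections~\ref{s.hit} and~\ref{s.proofs} contain the whole proof of Theorem~\ref{continuity}.
In Section~\ref{s.related} we show that the same estimate also gives the Makarov type theorem
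of~\cite{GRS}.

\section{A uniform hitting estimate}\label{s.hit}

Let $W_t=\sqrt\kappa\,B_t$, where $B$ is a standard Brownian motion. The Loewner maps $g_t$ start from
$g_0(w)=w$. They and the maps $\varphi_t$ are defined by
\begin{align*}
\p_tg_t&=\frac2{g_t-W_t}\,,& \varphi_t(z)&=g_t^{-1}(z+W_t)&&\text{(chordal)},\\
\p_tg_t&=4g_t\,\frac{e^{2iW_t}+g_t}{e^{2iW_t}-g_t}\,,&
\varphi_t(z)&=g_t^{-1}\bigl(e^{2i(z+W_t)}\bigr)&&\text{(radial)}.
\end{align*}
The second line is radial $\SLE_\kappa$ run at four times the usual speed. From the deterministic
theory~\cite[Chapter 4]{L} we need only that $g_t$ maps the set of points not yet swallowed
conformally onto $D$, and that $g_t^{-1}(w)$ is continuous in $(t,w)$.

Fix $0<s<T<\infty$. For $0<y\le1$, set
$$
\Delta_y=B(iy,y/2),\qquad U_y=\bigcup_{t\in[s,T]}\varphi_t(\Delta_y).
$$
Each $\varphi_t$ is injective on $\Delta_y$, because $\Delta_y$ has diameter less than $\pi$. By
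continuity it suffices to take the union over rational $t$, so there are no difficulties with measurability.

\begin{lemma}\label{hitting}
Let $0<\kappa<8$. There are $q=q(\kappa)\in(0,1)$ and $C=C(\kappa,s,T)$ such that
$$
\P[w\in U_y]\le C\,y^q\qquad\text{for all $w\in D$ and $0<y\le1$.}
$$
\end{lemma}

\begin{proof}
In the radial case $0\notin U_y$, so we may assume $w\ne0$. Until $w$ is swallowed, define the continuous
process $Z_t=X_t+iY_t\in\H$ by $\varphi_t(Z_t)=w$. In the radial case it is determined modulo $\pi$.
Put
$$
\begin{array}{l|ccccc}
&S&\rho&V&R&\chi\\ \hline
\text{chordal}&Z&Y&1/Z&1/|Z|&0\\
\text{radial}&\sin Z&\sinh Y&\cot Z&\cosh Y/|\sin Z|&1
\end{array}
$$
Since $|\sin Z|^2=\sinh^2Y+\sin^2X$ and $|\cos Z|^2=\cosh^2Y-\sin^2X$, in both cases
\begin{equation}\label{e.bounds}
\rho\le|S|,\qquad 1/|S|\le R,\qquad |V|\le R.
\end{equation}
Loewner's equation reads $dZ=2V\,dt-\sqrt\kappa\,dB$. The first two derivatives of $\log S$ with
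respect to $Z$ are $V$ and $-V^2-\chi$, and $\Im\cot Z=-\sinh Y\cosh Y/|\sin Z|^2$. Hence $Y$ is
decreasing, and It\^o's formula gives
\begin{align*}
d\log\rho&=-2R^2\,dt,\\
d\log|S|&=\Bigl(\bigl(2-\tfrac\kappa2\bigr)\Re(V^2)-\tfrac\kappa2\,\chi\Bigr)dt-\sqrt\kappa\,\Re V\,dB.
\end{align*}
The assumption $0<\kappa<8$ says exactly that $|2-\frac\kappa2|<2$. We can therefore choose
$m\in(0,1)$ so small that, with $q=m^2$,
$$
c:=2(m-q)-m\,\bigl|2-\tfrac\kappa2\bigr|-\tfrac\kappa2\,m^2>0.
$$
Consider
$$
N=\rho^{\,m-q}\,|S|^{-m}.
$$
By~\eqref{e.bounds} we have $N\le R^q$, and $dN=N\bigl(\mu\,dt+m\sqrt\kappa\,\Re V\,dB\bigr)$ with
$$
\mu=-2(m-q)R^2-m\bigl(2-\tfrac\kappa2\bigr)\Re(V^2)+\tfrac\kappa2\,m^2(\Re V)^2+\tfrac\kappa2\,m\chi
\ \le\ 4-cR^2.
$$
To get a bound that does not depend on the starting point, we look at $tN_t$. For $0<t\le T$ its
drift is at most $N\,(K-c\,tR^2)$, where $K=1+4T$. This is negative unless $R^2\le K/(ct)$.
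Since $N\le R^q$, the drift is always at most $K\,(K/(ct))^{q/2}$. This deterministic
function has a finite integral $C_0$ over $(0,T]$.

We may assume $Y_0>y/2$, since otherwise $w\notin U_y$. Let $\lambda=s\,y^{-q}/6$, and let $\tau$ be
the first time at which $tN_t=\lambda$, or $Y_t=y/2$, or $t=T$. Up to time $\tau$ the point $w$ is
not swallowed, and $tN_t$ and $V$ are bounded. So the stochastic integral has mean zero, and
$$
\E[\tau N_\tau]\le C_0.
$$
If $w\in U_y$, then $Z_t\in\Delta_y$ (modulo $\pi$ in the radial case) for some $t\in[s,T]$. At that time
$\rho\ge Y>y/2$ and $|S|\le\sinh(3y/2)\le3y$, so that $tN_t\ge\lambda$. It follows that
$\tau N_\tau=\lambda$. Thus $\P[w\in U_y]\le C_0/\lambda=6\,C_0\,y^q/s$.
\end{proof}

\section{Remaining proofs}\label{s.proofs}

\noindent{\bf Proof of Proposition~\ref{dirichlet}.}
Let $M(y)=\sup_{t\in[s,T]}|(h\circ\varphi_t)'(iy)|$. By the mean value inequality and a change of
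variables, every $t\in[s,T]$ satisfies
$$
\frac{\pi y^2}4\,\bigl|(h\circ\varphi_t)'(iy)\bigr|^2
\le\int_{\Delta_y}\bigl|(h\circ\varphi_t)'\bigr|^2
=\int_{\varphi_t(\Delta_y)}|h'|^2\le\int_{U_y}|h'|^2.
$$
Take the supremum over $t$ and then the expectation. Fubini's theorem and Lemma~\ref{hitting} give
\begin{equation}\label{e.main}
\E\bigl[M(y)^2\bigr]\le\frac{4C}\pi\,y^{q-2}\int_D|h'|^2.
\end{equation}
So $\E[M(y)]=O(y^{q/2-1})$, and $\int_0^1M(y)\,dy<\infty$ almost surely. On this event,
$h(\varphi_t(iy))$ converges uniformly in $t\in[s,T]$ as $y\downarrow0$. Now let $s=1/n$ and $T=n$ for
$n=2,3,\dots$.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{continuity}.}
For $\kappa=0$ the trace in $D$ is a straight line that lies in $D$ at positive times, and there is
nothing to prove. Let $0<\kappa<8$, and let $f:D\to G$ be the conformal map that defines the SLE in $G$.

We claim that, after an affine change of $G$, we can write $f=\exp(\exp h)$ with
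$\int_D|h'|^2<\infty$. Arrange that $0\notin G$ and $1=f(w_0)\in G$, and let $L$ be the branch of $\log f$ with
$L(w_0)=2\pi i$. Then $\delta:=\inf_D|L|>0$. Indeed, $L(w_n)\to0$ would imply $f(w_n)\to1$, hence
$w_n\to w_0$, and hence $L(w_n)\to2\pi i$. So there is a holomorphic branch $h=\log L$. We have
$h'=f'/(fL)$ and $|L|\ge\max\{\delta,|\log|f||\}$, and the substitution $u=f(w)$ yields
$$
\int_D|h'|^2\le\int_\C\frac{d^2u}{|u|^2\max\{\delta,|\log|u||\}^2}=\frac{8\pi}\delta\,.
$$
This proves the claim.

The functions $t\mapsto h(\varphi_t(iy))$ are continuous. By Proposition~\ref{dirichlet} they converge
almost surely to a continuous function $H:(0,\infty)\to\C$. Therefore the limit~\eqref{e.trace}
exists for all $t>0$, and $\gamma_G=\exp(\exp H)$ is continuous.

It remains to identify $\gamma_G$ with $f\circ\gamma$, where $\gamma(t)=\lim_{y\downarrow0}\varphi_t(iy)$
is the trace in $D$. This last limit exists by the case $G=D$ of what we have proved. If $\gamma(t)\in D$,
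then clearly $\gamma_G(t)=f(\gamma(t))$. If $\gamma(t)\in\p D$, we use Lindel\"of's
theorem~\cite[Section 4.1]{P}: a bounded holomorphic function in $D$ that has a limit along a path ending at a
boundary point has the same nontangential limit at that point. The bounded function $1/L$ tends to
$e^{-H(t)}\ne0$ along the path $\varphi_t(iy)$. So $f=e^L$ has the nontangential limit $\gamma_G(t)$
at $\gamma(t)$.
\qed

\section{Related results}\label{s.related}

The second theorem of~\cite{GRS} says that SLE can meet $\p G$ only in a fixed set of dimension
less than $2$. It is deduced there from the theory of John domains and a theorem of Jones and
Makarov~\cite{JM}. We show how it follows from~\eqref{e.main}. The passage from short
quasihyperbolic paths to holes at many scales, and from these to a dimension bound, follows ideas
of~\cite{SS,JM,KR}; the exponential integrability of the Marcinkiewicz type integral $\Phi$ below is
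classical. We do not recover the bounds on $d(\kappa)$ in~\cite[Proposition 1.3]{GRS}.

\begin{thm}[{\cite[Theorem 1.2]{GRS}}]\label{dimension}
For $4<\kappa<8$ there is $d(\kappa)<2$ with the following property. In the setting of
Theorem~\ref{continuity}, there is a deterministic $F_\sigma$ set $F\subset\p G$ of Hausdorff dimension at most
$d(\kappa)$ such that almost surely $\gamma_G(0,\infty)\cap\p G\subset F$.
\end{thm}

\begin{proof}
Write $r(z)=\dist(z,\p G)$. The quasihyperbolic length of a path in $G$ is $\int|dz|/r(z)$.
Let $\eta=q/4$ and $A=12/\eta$. Define $F_n$ to be the set of $x\in\p G$ with $|x|\le n$ such that, for every
$j\ge n$, some path in $G$ of quasihyperbolic length at most $Aj$ joins $B(x,2^{-j})$ to the
complement of $B(x,2^{-n})$. Set $F=\bigcup_{n\ge1}\overline{F_n}$.

Take $h$ as in the proof of Theorem~\ref{continuity}. By~\eqref{e.main}, almost surely
$\int_0^1y^{-\eta}M(y)\,dy<\infty$ for all rational $0<s<T$. Suppose that $x=\gamma_G(t)\in\p G$, and let
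$\sigma(y)=f(\varphi_t(iy))$. Then $|h(\varphi_t(iy))-H(t)|=O(y^\eta)$, and hence
$|\sigma(y)-x|=O(y^\eta)$. Koebe's one-quarter theorem in $\Delta_y$ gives
$r(\sigma(y))\ge y\,|\sigma'(y)|/8$. So the path $\sigma[2^{-2j/\eta},1]$ has quasihyperbolic length at most
$Aj$. These paths show that $x\in F_n$ for large $n$.

To bound the dimension of $\overline{F_n}$, put $\eps=1/(10A)$, $\Lambda=4/\eps$,
$\Omega=G\cap B(0,n+2)$ and
$$
\Phi(w)=\int_\Omega\1_{\{|z-w|\le\Lambda r(z)\}}\,\frac{d^2z}{r(z)^2}\,,\qquad w\in\C.
$$
Expand $\Phi^k$ as an integral over $z_1,\dots,z_k$, ordered so that $r(z_1)\ge\dots\ge r(z_k)$. The
integrand vanishes unless $|w-z_k|\le\Lambda r(z_k)$ and $|z_{i+1}-z_i|\le2\Lambda r(z_i)$ for all $i<k$.
Integrating in the order $w,z_k,\dots,z_1$, we get
$\int_\C\Phi^k\le k!\,(4\pi\Lambda^2)^k\area(\Omega)$. Therefore, with $\theta=1/(8\pi\Lambda^2)$,
\begin{equation}\label{e.exp}
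\int_\C\bigl(e^{\theta\Phi}-1\bigr)\le\area(\Omega).
\end{equation}

Now let $x\in F_n$, $j\ge2n$ and $|w-x|\le2^{-j}$. The path in the definition of $F_n$ crosses the
annuli $2^{-i}<|z-x|<2^{1-i}$ for $n<i\le j$. In at least $j/4$ of them its quasihyperbolic length is at
most $4A$, and each of these contains a point $\zeta_i\in G$ with $r(\zeta_i)\ge2\eps\,2^{-i}$. On the disk
$B(\zeta_i,\eps\,2^{-i})\subset\Omega$ we have
$$
\eps\,2^{-i}\le r(z)\le3\cdot2^{-i}\qquad\text{and}\qquad|z-w|\le4\cdot2^{-i}\le\Lambda r(z).
$$
No point lies in more than two of these disks, so $\Phi(w)\ge\pi\eps^2j/72$. By~\eqref{e.exp}, the
$2^{-j}$-neighborhood of $F_n$ has area $O(2^{-\beta j})$, where $\beta=\theta\pi\eps^2/72$ depends only
on $\kappa$. Hence $\dim\overline{F_n}\le2-\beta$ for every $n$, and we may take $d(\kappa)=2-\beta$.
\end{proof}

\end{document}
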